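# An elementary proof of the arithmetic rank formula for generic residual intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Batavia, Mohana Sundaram, Murray and Pandey determined the arithmetic rank of the generic residual intersections of an ideal of variables. Their proof uses straightening laws, local cohomology and étale cohomology. We give a short, self-contained proof that uses none of these and treats all coefficient rings at once. The upper bound is linear algebra. For the lower bound, too few equations would force a family of congruences modulo $p^k$, and Legendre's formula for the power of $p$ dividing a factorial rules these out.

## 1. Introduction

The *arithmetic rank* $\operatorname{ara}(J)$ of an ideal $J$ is the least number of elements that generate an ideal with the same radical. Let $m\ge n\ge1$. Let $X$ be an $m\times n$ matrix of indeterminates and $y$ a column of $n$ indeterminates. Write
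$$J=I_n(X)+(Xy)\subseteq K[X,y]$$
for the ideal generated by the maximal minors of $X$ and the entries of $Xy$. This is the generic $m$-residual intersection $(Xy):(y)$ of the ideal $(y)$; see [HU, Example 3.4] and Remark 1 below.

**Theorem.** *Let $K$ be a field, the integers, or any nonzero commutative ring. Then*
$$\operatorname{ara}(J)=\begin{cases}n(m-n+1)+1& n\ge2,\\ m& n=1.\end{cases}$$

### Previous work

For fields and for $\mathbb Z$, this is the main theorem of Batavia, Mohana Sundaram, Murray and Pandey [BMMP]. The extension to other rings is formal. Their proof has four parts.

1. The upper bound comes from a straightening law on the algebra generated by the generators of $J$. Over a field, they also derive it from a transcendence basis of that algebra.
2. In characteristic zero, the lower bound uses the first fundamental theorem for $\mathrm{SL}_n$, linear reductivity and local cohomology, as in [JPSW, Theorem 1.1].
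3. In characteristic $p$, that local cohomology vanishes. For $m>n$ they use étale cohomology instead: affine vanishing, a Leray spectral sequence over a product of Grassmannians, and Mayer–Vietoris.
4. The case $m=n$ in characteristic $p$ is treated separately, using an étale computation of Bruns and Schwänzl [BS].

Batavia, Maithani and Mohana Sundaram [BMM] extended the formula to any number of vectors and covectors, over infinite fields of characteristic other than two. Batavia, Pandey and Walther [BPW] proved a Pfaffian analogue. Both papers again use étale cohomology in positive characteristic.

### What is new

The contribution is the proof. To my knowledge it is the first that avoids étale cohomology. It uses no cohomology of any kind, no straightening law and no description of the generators of an invariant ring. It has no case distinction on the characteristic or on whether $m=n$.

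The new idea is to compare two rates of growth. Put $d=n(m-n+1)+1$. We use $d$ integer polynomials $g_1,\dots,g_d$ that define $J$ up to radical, and study the condition
$$(g_1\cdots g_d)^{N-1}\in(g_1^N,\dots,g_d^N,\;p^k)\,\mathbb Z[X,y].\tag{$*$}$$
If $d-1$ equations suffice, then for some prime $p$ condition $(*)$ holds with $k$ proportional to $N$ (Section 3). Averaging over $\mathrm{SL}_n$ shows that $(*)$ forces $k=O(\log N)$ (Sections 4 and 5). The averaging operator has denominators, so it cannot be reduced modulo $p$. However, the exponent of $p$ in those denominators grows only logarithmically with the degree.

Several ingredients are known. The $g_i$ are the polynomials of [BMMP, §3.1]. Averaging is the standard method in characteristic zero [Br, JPSW]. The use of a trace follows the characteristic zero proof of Hochster's monomial conjecture [Ho]. Condition $(*)$ is a quantitative form of the $p$-divisibility of local cohomology studied in [LSW, JPSW]. No result from these papers is assumed.

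### Standard facts used

Besides linear algebra, basic field theory and Krull's height theorem, we use four textbook facts.

- **(F1)** A field that is finitely generated as a ring is finite [AM, Chapter 7, Exercise 6].
- **(F2)** The integral closure of a subring $A$ in a field $F$ is the intersection of the valuation rings of $F$ containing $A$ [AM, Corollary 5.22].
- **(F3)** Let $A$ be an integrally closed domain and $L$ a finite extension of its fraction field. The trace of an element of $L$ that is integral over $A$ lies in $A$. This follows from [AM, Proposition 5.15].
- **(F4)** Legendre's formula: $v_p(r!)=(r-\sigma_p(r))/(p-1)$, where $v_p$ is the $p$-adic valuation and $\sigma_p(r)$ is the sum of the digits of $r$ in base $p$.

If $n=1$, then $J=(x_{11},\dots,x_{m1})$. Reducing modulo a maximal ideal of $K$ and applying Krull's height theorem gives $\operatorname{ara}(J)=m$. **From now on $n\ge2$.**

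## 2. The upper bound

Let $S=\mathbb Z[X,y]$. Let $Q_i$ be the $i$-th entry of $Xy$, with $Q_i=0$ for $i>m$. For a set of rows $I=\{r_1<\dots<r_n\}$, let $\Delta_I$ be the corresponding minor of $X$, and put
$$w(I)=n+1+\sum_{j=1}^n(r_j-j).$$
Then $r_n<w(I)\le d$, and in particular $m<d$. Define
$$g_i=Q_i+\sum_{w(I)=i}\Delta_I\ \in S\qquad(1\le i\le d).$$

**Lemma 1.** *Over any field, every common zero of $g_1,\dots,g_d$ is a zero of $J$.*

*Proof.* Let $(X,y)$ denote such a zero, and suppose that $X$ has rank $n$. Let $r_j$ be the least index such that the first $r_j$ rows have rank $j$, and put $I=\{r_1,\dots,r_n\}$. Then $\Delta_I\neq0$. Any other $I'$ with $\Delta_{I'}\ne0$ satisfies $r'_j\ge r_j$ for all $j$, so $w(I')>w(I)$.

It follows that $Q_i=g_i=0$ for $i<w(I)$, and in particular for $i\in I$. Since $\Delta_I\ne0$, this gives $y=0$. But then $g_{w(I)}=\Delta_I\neq0$, a contradiction.

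So all maximal minors vanish, and $Q_i=g_i=0$ for all $i\le m$. ∎

Apply the lemma in the fraction field of $K[X,y]/\mathfrak p$, for each prime $\mathfrak p$ containing the $g_i$. Since each $g_i$ lies in $J$, we get $\sqrt{(g_1,\dots,g_d)}=\sqrt J$. Hence $\operatorname{ara}(J)\le d$.

## 3. Fewer equations would force congruences

The following lemma is a variant of a known one [FH, Corollary 2.5].

**Lemma 2.** *Let $g,u$ be columns of length $d$ over a commutative ring. Let $B,B'$ be square matrices with $Bg=B'g=u$. Then*
$$u_1\cdots u_d\,(\det B-\det B')\in(u_1^2,\dots,u_d^2).$$

*Proof.* Changing one row at a time, we may assume that $B$ and $B'$ differ only in row $i$. Then $\det B-\det B'=\det B''$, where $B''$ has the difference of these two rows as row $i$ and agrees with $B$ elsewhere.

The column $B''g$ is $u$ with its $i$-th entry replaced by $0$. By Cramer's rule, $g_l\det B''\in(u_j:j\ne i)$ for every $l$. Since $u_i\in(g_1,\dots,g_d)$, we get $u_i\det B''\in(u_j:j\neq i)$. Now multiply by $\prod_{j\ne i}u_j$. ∎

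**Lemma 3.** *Suppose that $\operatorname{ara}(J)<d$ over some nonzero ring $K$. Then there are a prime $p$ and an integer $a\ge1$ such that $(*)$ holds with $N=2ak$ for every $k\ge1$.*

*Proof.* Let $g=(g_1,\dots,g_d)^{\mathsf T}$. Choose a column $f$ of $d-1$ elements of $K[X,y]$ with $\sqrt{(f)}=\sqrt{(g)}$. After replacing the entries of $f$ by powers, we can write $f=Cg$, where $C$ has size $(d-1)\times d$. For some $a\ge1$ and some matrix $D$ of size $d\times(d-1)$, we then have
$$(g_1^a,\dots,g_d^a)^{\mathsf T}=DCg.\tag{1}$$

Replace $K$ by the subring generated by the coefficients occurring in $C$ and $D$, and reduce modulo a maximal ideal. By (F1), identity (1) now holds over a finite field, say of characteristic $p$. Write this field as $W/pW$, where $W=\mathbb Z[z]/(\mu)$ for a monic polynomial $\mu$.

Lift $C$ and $D$ to $W[X,y]$, and again put $f=Cg$. By (1), $g_i^a\in(f,p)$, and hence $g_i^{ak}\in(f,p^k)$. So over $W[X,y]/(p^k)$ there is a $d\times(d-1)$ matrix $D_k$ with
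$$u:=(g_1^{ak},\dots,g_d^{ak})^{\mathsf T}=D_kCg.$$
We have $\det(D_kC)=0$, because $C$ has only $d-1$ rows. Apply Lemma 2 with $B=\operatorname{diag}(g_i^{ak-1})$ and $B'=D_kC$. It gives
$$(g_1\cdots g_d)^{2ak-1}\in(g_1^{2ak},\dots,g_d^{2ak},\,p^k)\,W[X,y].$$
Finally, $W[X,y]$ is a free $S$-module with basis $1,z,\dots,z^{\deg\mu-1}$. Taking the coefficient of $1$ gives $(*)$. ∎

## 4. A trace and an averaging operator

Let $F=\mathbb Q(X,y)$, and define the ring of invariants
$$T=\{h\in S:\ h(XH,H^{-1}y)=h(X,y)\text{ for all }H\in\mathrm{SL}_n(F)\}.$$
It contains all $Q_i$ and $\Delta_I$, so it contains $A=\mathbb Z[g_1,\dots,g_d]$.

**Lemma 4.** *The $g_i$ are algebraically independent, and there is an $A$-linear map $\tau:T\to A$ such that $\tau(1)$ is a positive integer.*

*Proof.* We first show that $T$ is integral over $A$. This is an instance over $\mathbb Z$ of Hilbert's theorem on the nullcone [Hi], and we prove it directly. By (F2), it suffices to show that $T\subseteq V$ for every valuation ring $V$ of $F$ containing $A$.

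Choose an $F$-basis of the column space of $X$ that begins with $Xy$. For $j=1,\dots,n$ in turn, divide the $j$-th vector by an entry of least valuation, and use it to clear that coordinate in the later vectors. The resulting matrix $E=(e_1,\dots,e_n)$ has entries in $V$ and has rank $n$ over the residue field of $V$. Moreover, $Xy=be_1$ and $X=EG$ for some $b\in F^\times$ and $G\in\mathrm{GL}_n(F)$. Thus $Gy=(b,0,\dots,0)^{\mathsf T}$.

For $\beta,\gamma\in F$, consider the point
$$P(\beta,\gamma)=\big((e_1,\dots,e_{n-1},\gamma e_n),\ (\beta,0,\dots,0)^{\mathsf T}\big).$$
Put $c=\det G$ and $H=G^{-1}\operatorname{diag}(1,\dots,1,c)\in\mathrm{SL}_n(F)$. Since $n\ge2$, we have $(XH,H^{-1}y)=P(b,c)$. So $h=h(P(b,c))$ for all $h\in T$, and it is enough to show that $b,c\in V$.

At $P(\beta,\gamma)$, the vector $Xy$ takes the value $\beta e_1$, and the maximal minors are $\gamma$ times those of $E$. In particular, each $g_i(P(\beta,\gamma))$ is a linear form in $\beta,\gamma$. Let $t\in\{b,c\}$ have the least valuation. The point $P(b/t,c/t)$ has coordinates in $V$. One of $b/t$ and $c/t$ equals $1$, so the reduction of this point to the residue field is not a zero of $J$. By Lemma 1, some
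$$g_i(P(b/t,c/t))=g_i/t$$
is a unit of $V$. Since $g_i\in V$, we get $t\in V$, and therefore $b,c\in V$. This proves integrality.

Now let $X_1$ consist of the first $n$ rows of $X$, and $X_2$ of the remaining rows. The polynomial $\det X_1$, together with the entries of $X_1y$ and of $X_2\operatorname{adj}(X_1)$, gives $1+n+n(m-n)=d$ elements of $T$. They can take any prescribed rational values with $\det X_1\neq0$, so they are algebraically independent.

The fraction field $L$ of $T$ thus has transcendence degree at least $d$, and it is algebraic over $\mathbb Q(g_1,\dots,g_d)$. Hence the $g_i$ are algebraically independent. In particular, $A$ is a polynomial ring over $\mathbb Z$ and is integrally closed.

As a subfield of $F$, the field $L$ is finitely generated, so it is finite over $\mathbb Q(g_1,\dots,g_d)$. By (F3), the trace of this extension restricts to an $A$-linear map $\tau:T\to A$. The value $\tau(1)$ is the degree of the extension. ∎

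The next lemma is Cayley's $\Omega$-process, with control of the power of $p$. Let $M=(M_{ij})$ be an $n\times n$ matrix of new indeterminates.

**Lemma 5.** *For every prime $p$ and every $s\ge1$, there is an $F$-linear map $\lambda:F[M]\to F$ such that:*

- *(a) $\lambda$ takes integer values on monomials;*
- *(b) $\lambda(\varphi(HM))=\lambda(\varphi(M))$ for all $\varphi\in F[M]$ and $H\in\mathrm{SL}_n(F)$;*
- *(c) the integer $\ell=\lambda((\det M)^s)$ is nonzero, and $v_p(\ell)\le n^2\,(2+\log_p(ns))$.*

*Proof.* Let $\Omega=\det(\partial/\partial M_{ij})$. For any $n\times n$ matrix $H$ over $F$, the chain rule gives
$$\Omega\big(\varphi(HM)\big)=\det H\cdot(\Omega\varphi)(HM).\tag{2}$$
We need the classical Cayley identity (see [CSS]):
$$\Omega(\det M)^j=j(j+1)\cdots(j+n-1)\,(\det M)^{j-1}\qquad(j\ge1).\tag{3}$$

Here is a proof of (3). Taking $\varphi=\det^j$ in (2) and evaluating at the identity matrix shows that $\Omega\det^j=\kappa\det^{j-1}$, where $\kappa$ is the value of $\Omega\det^j$ at the identity. For a permutation $\pi$, let $Z_\pi$ have an indeterminate $z_i$ in position $(i,\pi(i))$ for each $i$, and zeros elsewhere. The contribution of $\pi$ to $\kappa$ is $\operatorname{sgn}\pi$ times the coefficient of $z_1\cdots z_n$ in
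$$\det(1+Z_\pi)^j=\prod_{\text{cycles }\mathcal C\text{ of }\pi}\Big(1+(-1)^{|\mathcal C|-1}\prod_{i\in\mathcal C}z_i\Big)^j.$$
So $\kappa=\sum_\pi j^{\#\text{cycles}(\pi)}=j(j+1)\cdots(j+n-1)$, proving (3).

The operator $\Omega^s$ is an integer combination of derivatives $\partial^\alpha$, where $\alpha=(\alpha_{ij})$ has sum $ns$. The value $(\partial^\alpha\varphi)(0)$ is $\alpha!=\prod\alpha_{ij}!$ times a coefficient of $\varphi$. Let $\nu$ be the minimum of $v_p(\alpha!)$ over all $\alpha$ with sum $ns$, and define
$$\lambda(\varphi)=p^{-\nu}\,(\Omega^s\varphi)(0).$$
Then (a) holds by the choice of $\nu$, and (b) follows from (2).

Each of the $n^2$ entries of $\alpha$ has at most $1+\log_p(ns)$ digits in base $p$. So (F4) gives
$$\nu\ge\frac{ns}{p-1}-n^2\,(1+\log_p(ns)).$$
On the other hand, (3) gives $p^\nu\ell=\prod_{i=0}^{n-1}(s+i)!/i!\neq0$. Using (F4) again,
$$\nu+v_p(\ell)\le\sum_{i=0}^{n-1}\frac{s+i}{p-1}\le\frac{ns}{p-1}+n^2.$$
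These two inequalities give (c). ∎

## 5. The lower bound

Suppose that $\operatorname{ara}(J)<d$. Fix $p$ and $a$ as in Lemma 3, and fix $\tau$ as in Lemma 4. Let $k\ge1$, and put $N=2ak$ and $s=d(N-1)$. Take $\lambda$ and $\ell$ from Lemma 5 for this $p$ and $s$. By Lemma 3, there are $h_0,\dots,h_d\in S$ with
$$(g_1\cdots g_d)^{N-1}=p^kh_0+\sum_{i=1}^d h_i\,g_i^N.\tag{4}$$

For $h\in S$, write $h^*=h(XM,\operatorname{adj}(M)\,y)\in S[M]$. This substitution multiplies every $Q_i$ and every $\Delta_I$ by $\det M$. Hence $g_i^*=(\det M)\,g_i$. Make this substitution in (4) and apply $\lambda$:
$$\ell\,(g_1\cdots g_d)^{N-1}=p^kt_0+\sum_{i=1}^d t_i\,g_i^N,\tag{5}$$
where $t_0=\lambda(h_0^*)$ and $t_i=\lambda\big((\det M)^Nh_i^*\big)$ for $i\ge1$.

The elements $t_0,\dots,t_d$ lie in $T$. Indeed, by (a) they lie in $S$, and $\lambda$ commutes with substitutions for $X$ and $y$. For $H\in\mathrm{SL}_n(F)$ we have $\operatorname{adj}(HM)=\operatorname{adj}(M)H^{-1}$ and $\det(HM)=\det M$. So in any expression $(\det M)^jh^*$, replacing $(X,y)$ by $(XH,H^{-1}y)$ has the same effect as replacing $M$ by $HM$. By (b), this does not change the value of $\lambda$.

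We may therefore apply $\tau$ to (5). This gives the following identity in the polynomial ring $A=\mathbb Z[g_1,\dots,g_d]$:
$$\tau(1)\,\ell\,(g_1\cdots g_d)^{N-1}=p^k\tau(t_0)+\sum_{i=1}^d\tau(t_i)\,g_i^N.$$
Comparing coefficients of $(g_1\cdots g_d)^{N-1}$ shows that $p^k$ divides $\tau(1)\ell$. Since $s\le 2adk$, property (c) yields
$$k\le v_p(\tau(1))+n^2\big(2+\log_p(2adnk)\big).$$
The numbers $p,a,d,n$ and $\tau(1)$ do not depend on $k$, so this fails for large $k$. Hence $\operatorname{ara}(J)\ge d$. Together with Section 2, this proves the Theorem. ∎

**Remark 1.** The Theorem for the colon ideal $(Xy):(y)$ does not depend on [HU], because equality of radicals can be checked directly. Cramer's rule gives $J\subseteq(Xy):(y)$. Conversely, let $h\in(Xy):(y)$, and let $(X_0,y_0)$ be a zero of $J$ in a field over $K$. Choose $v\ne0$ in $\ker X_0$ such that $y_0$ is a multiple of $v$. Substitute $(X_0,zv)$, with $z$ an indeterminate, into $hy_j\in(Xy)$. This gives $h(X_0,zv)\,zv_j=0$ for all $j$. So $h(X_0,zv)=0$, and therefore $h(X_0,y_0)=0$. Thus $h\in\sqrt J$.

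**Remark 2.** For $n=2$, the ideal $J$ is generated by the maximal minors of $X$ with the row $(-y_2,y_1)$ appended. The proof therefore also recovers, without étale cohomology, the following case of the theorem of Bruns and Schwänzl [BS]. In every characteristic, the ideal of $2$-minors of a generic $r\times2$ matrix, $r\ge3$, has arithmetic rank $2r-3$.
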